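\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UU}{\mathrm{U}(1)}
\newcommand{\M}{\mathrm{M}}
\newcommand{\hG}{\widehat G}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
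\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Non-Commutative T-Duality without Polarisations]{Non-Commutative T-Duality without Polarisations\\
{\footnotesize The Exact Range of the Dynamical Duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality theorem of Echterhoff and Schneider for bundles of twisted group algebras has two hypotheses, polarisability and transversality. The first is shown to be superfluous, for every second countable locally compact abelian group $G$ with a lattice. The second is replaced by a weaker condition which is necessary and sufficient. Both results follow from a local classification of the dynamical systems involved by a bundle of lattices in $G\times\widehat G$ together with a 2-cocycle. Examples over the reals and the adeles show that each of the two steps enlarges the theory.
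\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological T-duality exchanges the Chern class of a circle bundle with the fibre integral of its $H$-flux \cite{BS}. By work of Raeburn and Rosenberg \cite{RR}, this exchange is realised by the crossed product of a continuous-trace algebra by $\R$. For torus bundles of higher rank, Mathai and Rosenberg \cite{MR1,MR2} found that the crossed product by $\R^n$ may be a bundle of non-commutative tori. Further constructions of such bundles from commutative data are given in \cite{HM,AS}.

A theory with non-commutative fibres on both sides is due to Echterhoff and Schneider \cite{ES}. It is set up for a locally compact abelian group $G$ with a discrete and co-compact subgroup $N$, such as $\Z^n\subset\R^n$ or the rational points $\Q^n$ in the adelic group $\bA^n$. Over a small piece $X$ of the base, its objects are Morita equivalent to systems
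\begin{equation}\label{EqModelIntro}
\Big(\K\otimes\big(C(X)\rtimes_{\hat\omega}N^\perp\big),\ G,\ \mu\otimes\inf\Big).
\end{equation}
Here $\hat\omega$ is a family of 2-cocycles on $\hG$, and the Mackey obstruction of $\mu$ is a family $\omega$ of 2-cocycles on $G$. The basic problem is to decide when the crossed product by $G$ is again of this shape, with $(\hG,N^\perp)$ in the place of $(G,N)$.

Let $h:G\to\hG$ and $\hat h:\hG\to G$ be the commutator maps of $\omega$ and $\hat\omega$. The main theorem of \cite{ES}, Theorem 4.8 there, gives a positive answer under two hypotheses. The cocycles must be \emph{transverse}: $1+\hat hh$ is an automorphism of $G$ which maps $N$ onto $N$. Bundles with this property are called NC pairs. The cocycles must also be \emph{polarisable}: a certain cocycle on $\hG\times G$ built from them is cohomologous to the pullback of the Heisenberg cocycle along a continuous family of automorphisms. The second hypothesis is automatic for $\Z^n\subset\R^n$ \cite[Proposition 4.7]{ES}. We shall see that it can fail for the adeles.

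In this paper we solve the problem for all $G$ and $N$ and over all base spaces considered in \cite{ES}.
\begin{enumerate}
\item \textbf{Polarisability is not needed.} The crossed product is a duality between all NC pairs and all NC dual pairs (Theorem \ref{ThmNCPairs}). The dual cocycles are given by explicit formulas, one of which has to differ from the formula of the polarisable case.
\item \textbf{The exact condition.} Without any hypothesis on the cocycles, the dual of (\ref{EqModelIntro}) is locally of the same shape if and only if there locally exist continuous families of alternating homomorphisms $k:G\to\hG$ and $\hat k:\hG\to G$ with
$$
\begin{pmatrix}1&0\\h&1\end{pmatrix}\begin{pmatrix}1&\hat h\\0&1\end{pmatrix}(N\times N^\perp)
=\begin{pmatrix}1&\hat k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\k&1\end{pmatrix}(N\times N^\perp)
$$
(Theorem \ref{ThmExactRange}).
\end{enumerate}
For non-commutative 2-tori the cocycles are given by real parameters $\theta$ and $\hat\theta$, and the condition in (2) becomes
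$$
p\,\theta+q\,(1-\theta\hat\theta)=1\qquad\text{for some coprime integers }p,q.
$$
Transversality is the case $p=0$.

The paper is organised as follows. Section \ref{SecPrelims} fixes notation. In section \ref{SecToroidal} we study all systems which arise from $C(X\times G/N)$ by taking crossed products and tensoring with actions on $\K$. To such a system we attach the lattice of all $(g,\chi)\in G\times\hG$ for which $g$ acts by conjugation with a unitary eigenvector of eigenvalue $\chi$. These unitaries multiply according to a 2-cocycle. We prove that the lattice and the cocycle form a complete invariant for local Morita equivalence (Theorem \ref{ThmClassification}); partial invariants were found in \cite[Section 3.3]{ES}. The crossed product just exchanges the two factors of $G\times\hG$ and inverts the cocycle. The two duality theorems are deduced from this in section \ref{SecDuality}. Section \ref{SecExamples} turns the criterion into a matrix equation for $\R^n$ and $\bA^n$. It also contains dualisable systems which are not equivalent to transverse ones, NC pairs which are not polarisable, and a system whose dual does not have the required shape for any choice of lattice.

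Several ideas in the proofs have precursors. Our invariant is a variant of the characteristic invariant of Jones \cite{J}. For finite groups, the role of Lagrangian subgroups of $G\times\hG$, and the action of twists and dualities on $G\times\hG$, are known from the theory of fusion categories \cite{NN,FPSV}. Deforming a system by twisting its dual follows Kasprzak's approach to Rieffel deformation \cite{Ka}. For $G=\R^n$ and a one-point base, Theorem \ref{ThmClassification} is a C$^*$-dynamical counterpart of the description of complete Morita equivalence by $SO(n,n|\Z)$ due to Rieffel and Schwarz \cite{RS,Sc}.

\section{Notation and Preliminaries}\label{SecPrelims}

\subsection{Abelian Groups and Families of Homomorphisms}
We fix a second countable locally compact abelian group $G$ and a lattice $N\subset G$, that is, a discrete and co-compact subgroup. The annihilator $N^\perp$ is a lattice in $\hG$, and we put
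$$\Lambda_0:=N\times N^\perp\subset G\times\hG.$$
The pairing of $G$ and $\hG$ is written $\lk\cdot,\cdot\rk$, in either order. Every definition and statement below has a \emph{mirror version}, in which $(G,N)$ and $(\hG,N^\perp)$ are exchanged.

The letter $B$ denotes a second countable locally compact Hausdorff space, and $X$ a compact one. A statement holds \emph{near $b$} if it holds after restriction to some compact neighbourhood of $b$.

A \emph{family} $f:H\to H'$ of homomorphisms over $X$ is a continuous map $X\times H\to H'$, $(b,x)\mapsto f_b(x)$, such that each $f_b$ is a homomorphism. We usually omit $b$ from formulas. A family $h:G\to\hG$ is \emph{alternating} if $\lk hx,x\rk=1$ for all $x$. Then $\lk hx,y\rk=\lk hy,x\rk^{-1}$. For alternating families $h:G\to\hG$ and $\hat h:\hG\to G$ we define families of automorphisms of $G\times\hG$ by
$$
\sL(h)(g,\chi):=(g,\chi+hg),\qquad \sU(\hat h)(g,\chi):=(g+\hat h\chi,\chi).
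$$
The flip is $\sF(g,\chi):=(\chi,g)$.

\begin{lem}\label{LemInverse}
Let $\phi:G\to G$ be a family of automorphisms with $\phi_b(N)=N$ for all $b\in X$. Then the inverses $\phi_b^{-1}$ form a family.
\end{lem}
\begin{proof}
The map $(b,g)\mapsto(b,\phi_bg)$ induces a continuous bijection of the compact Hausdorff space $X\times G/N$, hence a homeomorphism. Since $X\times G\to X\times G/N$ is a covering, the map itself is a local homeomorphism. Being bijective, it is a homeomorphism.
\end{proof}

\subsection{Families of 2-Cocycles}
A \emph{cocycle} on a group $H$ over $X$ is a normalised Borel cocycle in $Z^2(H,C(X,\UU))$. We write $\omega\simeq\omega'$ if two cocycles differ by a coboundary $\partial c(x,y)=c(x)c(y)c(x+y)^{-1}$. We call $\omega$ \emph{continuous} if it is continuous on $X\times H\times H$. Continuous cocycles can be pulled back along families. A continuous cocycle on $G$ defines an alternating family $h_\omega:G\to\hG$ by
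$$\lk h_\omega x,y\rk:=\omega(x,y)\,\omega(y,x)^{-1}.$$
A cocycle is \emph{symmetric} if $\omega(x,y)=\omega(y,x)$.

\begin{lem}\label{LemCocycles}
Let $b\in X$.
\begin{enumerate}
\item Near $b$, every cocycle on $G$ is cohomologous to a continuous one.
\item Every alternating family $G\to\hG$ equals $h_\omega$ for a continuous cocycle $\omega$.
\item Near $b$, every symmetric cocycle on $N$ is cohomologous to the restriction of a continuous symmetric cocycle on $G$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{AppCocycles}.

For a cocycle $\omega$ on $G$ define unitaries on $L^2(G)$ by
$$(V^\omega_g(b)\xi)(x):=\omega_b(g,x-g)^{-1}\xi(x-g).$$
They satisfy
\begin{equation}\label{EqV}
V^\omega_gV^\omega_{g'}=\omega(g,g')^{-1}V^\omega_{g+g'},\qquad
V^\omega_xV^\omega_g(V^\omega_x)^*=\lk h_\omega g,x\rk V^\omega_g .
\end{equation}
The automorphisms $\mu^\omega_g:=\Ad V^\omega_g$ form a continuous $C(X)$-linear action on $C(X,\K)$, where $\K=\K(L^2(G))$ \cite[proof of Proposition 3.1]{HORR}. In the sign convention of \cite{ES}, its Mackey obstruction is $[\omega]$. If $\omega$ is continuous, then $(b,g)\mapsto V^\omega_g(b)$ is strongly continuous.

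\subsection{C*-Dynamical Systems over a Space}
A \emph{$G$-system} over $X$ is a separable $C(X)$-algebra $A$ with a $C(X)$-linear action $\alpha$ of $G$. Its fibres are denoted by $A_b$; see \cite[Appendix C]{W}. The symbol $\sim$ stands for equivariant $C(X)$-linear Morita equivalence. We use two operations on systems, the \emph{dual} and the \emph{twist} by a continuous cocycle $\omega$:
$$
\sD A:=(A\rtimes_\alpha G,\ \hG,\ \hat\alpha),\qquad
\sT_\omega A:=(C(X,\K)\otimes_XA,\ G,\ \mu^\omega\otimes\alpha).
$$
Here $\otimes_X$ is the maximal tensor product balanced over $C(X)$, whose fibres are the maximal tensor products of the fibres. If $i:G\to\M(A\rtimes_\alpha G)$ is the canonical representation, then $\hat\alpha_\chi(i(g))=\lk\chi,g\rk i(g)$.

We need the following standard facts. Both operations respect $\sim$ \cite{Co}. They commute with restriction to closed subsets of $X$, and they preserve continuity of C$^*$-bundles (\cite{Ri}, \cite[Section 8.1]{W}). By the universal properties they commute with $E\otimes_X(\cdot)$ for every $C(X)$-algebra $E$ with trivial action. Finally,
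\begin{equation}\label{EqInverses}
\sD\sD A\sim A,\qquad \sT_{\omega^{-1}}\sT_\omega A\sim A.
\end{equation}
The first relation is Takai duality. The second holds because $V^{\omega^{-1}}\otimes V^\omega$ is a representation.

Let $\omega$ and $\hat\omega$ be continuous cocycles on $G$ and $\hG$. The algebra $C(X)\rtimes_{\hat\omega}N^\perp$ is generated by a central copy of $C(X)$ and unitaries $w_m$, $m\in N^\perp$, with $w_mw_{m'}=\hat\omega(m,m')w_{m+m'}$. It is a $G$-system for the action $\inf_g(w_m):=\lk g,m\rk w_m$. The local models of the theory and their mirror versions are
$$
A(\hat\omega,\omega):=\sT_\omega\big(C(X)\rtimes_{\hat\omega}N^\perp\big),\qquad
\hat A(\omega,\hat\omega):=\sT_{\hat\omega}\big(C(X)\rtimes_{\omega}N\big).
$$
We also put $A_0:=C(X)\rtimes_1N^\perp=C(X\times G/N)$ and $\hat A_0:=C(X)\rtimes_1N$. By the equivariant form of Green's imprimitivity theorem, $\sD\sT_\omega A_0$ is Morita equivalent to $C(X,\K)\rtimes_{\mu^\omega}N\cong\K\otimes(C(X)\rtimes_\omega N)$ with the inflated dual action (\cite[Theorem 4.11]{EKQR}; compare \cite[Sections 3.1 and 4.2]{ES}). Together with its mirror version this gives
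\begin{equation}\label{EqModelsAsWords}
A(\hat\omega,\omega)\sim\sT_\omega\sD\sT_{\hat\omega}\hat A_0,\qquad
\hat A(\omega,\hat\omega)\sim\sT_{\hat\omega}\sD\sT_\omega A_0 .
\end{equation}

\section{Toroidal Systems and Their Lattices}\label{SecToroidal}

The models (\ref{EqModelsAsWords}) belong to a class which is closed under duality by its definition.

\begin{defi}
A system over $X$ is \emph{toroidal} if it is Morita equivalent to $\sW A_0$ or $\sW\hat A_0$ for some finite composition $\sW$ of duals and twists.
\end{defi}

Toroidal systems are continuous bundles with non-zero fibres. By (\ref{EqInverses}), every composition $\sW$ has an inverse $\sW^{-1}$ up to Morita equivalence: reverse the order and invert the cocycles. The aim of this section is to classify toroidal systems locally.

\subsection{Markings}
A \emph{lattice bundle} over $X$ is a subspace
$$\Lambda=S\Lambda_0:=\{(b,S_b\lambda):b\in X,\ \lambda\in\Lambda_0\}\subset X\times G\times\hG,$$
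where $S$ and $S^{-1}$ are families of automorphisms of $G\times\hG$. A \emph{cocycle on $\Lambda$} is a continuous function $\tau:\Lambda\times_X\Lambda\to\UU$ which is a cocycle on each fibre $\Lambda_b$. Coboundaries are those of continuous functions $\Lambda\to\UU$. These notions do not depend on $S$, and any choice of $S$ identifies them with cocycles and coboundaries on the discrete group $\Lambda_0$ over $X$.

\begin{defi}
Let $(A,\alpha)$ be a $G$-system over $X$ with non-zero fibres.
\begin{enumerate}
\item A unitary $u\in\M(A_b)$ \emph{implements} $(g,\chi)\in G\times\hG$ if
$$\Ad u=\alpha_g\quad\text{and}\quad\alpha_x(u)=\lk\chi,x\rk u\quad\text{for all }x\in G.$$
\item A \emph{marking of type $(\Lambda,\tau)$} assigns to each $b\in X$ and $\lambda\in\Lambda_b$ a unitary $u_\lambda\in\M(A_b)$ implementing $\lambda$, such that
$$u_\lambda u_{\lambda'}=\tau(\lambda,\lambda')\,u_{\lambda+\lambda'}.$$
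For every continuous section $l$ of $\Lambda$, the unitaries $u_{l(b)}$ are required to be the values of a multiplier $u_l\in\M(A)$.
\item A marking is \emph{full} if, whenever a unitary $u\in\M(A_b)$ implements some $\lambda\in G\times\hG$, we have $\lambda\in\Lambda_b$ and $u\in\UU u_\lambda$.
\end{enumerate}
\end{defi}

For example, $u_{(n,m)}:=w_m$ is a full marking of $A_0$ of type $(X\times\Lambda_0,1)$.

For $\lambda=(g,\chi)$ and $\lambda'=(g',\chi')$, every marking satisfies $u_\lambda u_{\lambda'}u_\lambda^*=\alpha_g(u_{\lambda'})$. Hence
\begin{equation}\label{EqCommutator}
\tau(\lambda,\lambda')\,\tau(\lambda',\lambda)^{-1}=\lk\chi',g\rk .
\end{equation}
So if two markings, of possibly different systems, have the same lattice bundle, then their cocycles differ by a symmetric cocycle.

\begin{prop}\label{PropTransport}
Let $A$ have a marking of type $(\Lambda,\tau)$.
\begin{enumerate}
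\item Every system $A'\sim A$ has a marking of type $(\Lambda,\tau)$.
\item $\sD A$ has a marking of type $(\sF\Lambda,\tau')$, where $\tau'(\sF\lambda,\sF\lambda')=\tau(\lambda,\lambda')^{-1}$.
\item $\sT_\omega A$ has a marking of type $(\sL\Lambda,\tau')$, where $\sL=\sL(h_\omega)$ and
$$\tau'(\sL\lambda,\sL\lambda')=\tau(\lambda,\lambda')\,\omega(g,g')^{-1}\quad\text{for }\lambda=(g,\chi),\ \lambda'=(g',\chi').$$
\end{enumerate}
If the marking of $A$ is full, then so are the new ones.
\end{prop}

\begin{proof}
Throughout, $\lambda=(g,\chi)$ and $\lambda'=(g',\chi')$ lie in $\Lambda_b$, and $l$ is a continuous section of $\Lambda$ with first component $s:X\to G$.

(1) Let $(Z,\gamma)$ be an equivalence between $(A,\alpha)$ and $(A',\alpha')$. The map $\xi\mapsto u_\lambda^*\gamma_g(\xi)$ is a unitary operator of the left Hilbert $A_b$-module $Z_b$. Therefore there is a unique unitary $u'_\lambda\in\M(A'_b)$ with
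\begin{equation}\label{EqMoritaTransport}
\gamma_g(\xi)=u_\lambda\,\xi\,(u'_\lambda)^*\qquad\text{for all }\xi\in Z_b.
\end{equation}
Taking $A'_b$-valued inner products gives $\Ad u'_\lambda=\alpha'_g$. The relation $\gamma_x\gamma_g=\gamma_g\gamma_x$ gives $\alpha'_x(u'_\lambda)=\lk\chi,x\rk u'_\lambda$. The relation $\gamma_g\gamma_{g'}=\gamma_{g+g'}$ gives $u'_\lambda u'_{\lambda'}=\tau(\lambda,\lambda')u'_{\lambda+\lambda'}$.

For $\xi\in Z$, the section $b\mapsto\gamma_{s(b)}(\xi(b))$ is a uniform limit of finite sums $\sum_jf_j\gamma_{g_j}(\xi)$, where $(f_j)$ is a partition of unity on $X$. So it defines an element $\gamma_s(\xi)\in Z$. The unitary operator $\xi\mapsto u_l^*\gamma_s(\xi)$ of $Z$ yields, as in (\ref{EqMoritaTransport}), a multiplier of $A'$ with values $u'_{l(b)}$.

(2) Put $\hat u_\lambda:=u_\lambda^*\,i(g)$. This unitary commutes with $\M(A_b)$, and
$$
\hat u_\lambda\,i(x)\,\hat u_\lambda^*=u_\lambda^*\alpha_x(u_\lambda)\,i(x)=\lk\chi,x\rk i(x),\qquad
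\hat\alpha_\psi(\hat u_\lambda)=\lk\psi,g\rk\hat u_\lambda .
$$
Thus $\hat u_\lambda$ implements $(\chi,g)$ for the dual action. Moreover,
$$\hat u_\lambda\hat u_{\lambda'}=u_{\lambda'}^*u_\lambda^*\,i(g+g')=\tau(\lambda,\lambda')^{-1}\hat u_{\lambda+\lambda'}.$$
The section $b\mapsto i(s(b))$ is a multiplier of $A\rtimes_\alpha G$. Indeed, it is the image of the multiplier $(b,\psi)\mapsto\lk\psi,s(b)\rk$ of $C_0(X\times\hG)=C(X)\otimes C^*(G)$.

(3) Take the unitaries $V^\omega_g(b)\otimes u_\lambda$. The algebraic conditions follow from (\ref{EqV}). Since $\omega$ is continuous, $b\mapsto V^\omega_{s(b)}(b)$ is a multiplier of $C(X,\K)$.

It remains to consider fullness. For $\lambda\in G\times\hG$ let $I(A_b,\lambda)$ be the set of unitaries implementing $\lambda$, modulo scalars. Fullness says that this set has one element for $\lambda\in\Lambda_b$ and none otherwise. Each of the three constructions applies to arbitrary implementing unitaries, and it maps $I(A_b,\lambda)$ injectively into the corresponding set of the new system. By (\ref{EqInverses}) and (1) there is also an injection in the opposite direction. So the cardinalities agree.
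\end{proof}

\begin{cor}\label{CorInvariant}
Every toroidal system has a full marking. The lattice bundle $\Lambda$ and the cohomology class of the cocycle $\tau$ depend only on the Morita equivalence class of the system.
\end{cor}
\begin{proof}
Existence follows from Proposition \ref{PropTransport}. By part (1) of that proposition, it remains to compare two full markings $u,u'$ of one toroidal system $A$. They have the same lattice bundle, and $u'_\lambda=c(\lambda)u_\lambda$ for a function $c:\Lambda\to\UU$. We must show that $c$ is continuous along each continuous section $l$. Given $b_0$, choose $a\in A$ with $a(b_0)\ne0$. The element $\big(u'_lu_l^*-c(l(b_0))\big)a$ of $A$ has norm $|c(l(b))-c(l(b_0))|\,\|a(b)\|$ at $b$. As $A$ is a continuous bundle, $c(l(b))\to c(l(b_0))$ for $b\to b_0$.
\end{proof}

We call $(\Lambda,\tau)$ the \emph{type} of the toroidal system. It is compatible with restriction to closed subsets of $X$.

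Applying Proposition \ref{PropTransport} to (\ref{EqModelsAsWords}), we find that $A(\hat\omega,\omega)$ has the type
\begin{equation}\label{EqTypeModel}
\Lambda=\sL(h)\sU(\hat h)\Lambda_0,\qquad
\tau\big((g,\chi),(g',\chi')\big)=\frac{\hat\omega(\chi-hg,\ \chi'-hg')}{\omega(g,g')},
\end{equation}
where $h=h_\omega$ and $\hat h=h_{\hat\omega}$. Likewise, for continuous cocycles $\eta$ on $G$ and $\hat\eta$ on $\hG$, the $G$-system $\sD\hat A(\eta,\hat\eta)$ has the type
\begin{equation}\label{EqTypeDualModel}
\Lambda'=\sU(\hat k)\sL(k)\Lambda_0,\qquad
\tau'\big((g,\chi),(g',\chi')\big)=\frac{\hat\eta(\chi,\chi')}{\eta(g-\hat k\chi,\ g'-\hat k\chi')},
\end{equation}
where $k=h_\eta$ and $\hat k=h_{\hat\eta}$.

\subsection{Classification}
A marking determines a system up to a tensor factor on which the group acts trivially.

\begin{prop}\label{PropSplitting}
Let $A$ be toroidal of type $(\Lambda,\tau)$. Let $A'$ be a system with a marking of type $(\Lambda,\tau')$, where $\tau'\simeq\tau$. Then $A'\sim E\otimes_XA$ for some separable $C(X)$-algebra $E$ with trivial action.
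\end{prop}

\begin{proof}
Suppose first that $A=A_0$ and that the marking of $(A',\alpha')$ has type $(X\times\Lambda_0,1)$. The constant sections give a unitary representation $u$ of $N\times N^\perp$ in $\M(A')$. The $u_{(0,m)}$ are central and satisfy $\alpha'_x(u_{(0,m)})=\lk m,x\rk u_{(0,m)}$. Hence they define a unital equivariant homomorphism from $C(G/N)=C^*(N^\perp)$ to the centre of $\M(A')$.

Let $\rho:A'\to E$ be the quotient map onto the fibre over $0\in G/N$, and put $v_n:=\rho(u_{(n,0)})$. Then $\rho\circ\alpha'_n=\Ad v_n\circ\rho$. A system which fibres equivariantly over $G/N$ is induced from its fibre over $0$ \cite{E}. Explicitly, $a\mapsto\big(g\mapsto\rho(\alpha'_g(a))\big)$ is an isomorphism of $A'$ onto
$$\{f\in C_b(G,E): f(g+n)=v_nf(g)v_n^*\text{ for all }g\in G,\ n\in N\},$$
and it carries $\alpha'_x$ to the translation $f\mapsto f(\cdot+x)$. Since $v$ is a representation, the space
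$$\{\xi\in C_b(G,E):\xi(g+n)=v_n\xi(g)\text{ for all }g\in G,\ n\in N\},$$
with pointwise operations and the translation action, is an equivariant $C(X)$-linear equivalence between this algebra and $C(G/N,E)=E\otimes_XA_0$.

In general we may assume $A=\sW A_0$, the mirror case being the same. Rescale the marking of $A'$ so that its type is exactly the one which Proposition \ref{PropTransport} produces from $(X\times\Lambda_0,1)$ along $\sW$. The compositions $\sD\sD$ and $\sT_{\omega^{-1}}\sT_\omega$ leave types unchanged. Therefore $\sW^{-1}A'$ has a marking of type $(X\times\Lambda_0,1)$, and the first case gives
\[A'\sim\sW\sW^{-1}A'\sim\sW(E\otimes_XA_0)\cong E\otimes_XA.\qedhere\]
\end{proof}

\begin{lem}\label{LemInvertible}
Let $E,E'$ be $C(X)$-algebras. Suppose that $C:=E'\otimes_XE$ has continuous trace and that the natural map $\widehat C\to X$ is a homeomorphism. Then $E\sim C(X)$ near every point of $X$.
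\end{lem}
\begin{proof}
Each $C_b=E'_b\otimes_{\max}E_b$ is an elementary C$^*$-algebra. If $\pi'$ and $\pi$ are irreducible representations of $E'_b$ and $E_b$, then $\pi'\otimes\pi$ is irreducible, so it is an isomorphism of $C_b$ onto the compact operators. It follows that $\pi'$ and $\pi$ are faithful and take compact values. Thus $E'_b$ and $E_b$ are elementary.

Choose rank-one projections in $E'_{b_0}$ and $E_{b_0}$. By upper semicontinuity of the norm and functional calculus, they extend to projections $e'$ and $e$ near $b_0$. The rank of a projection in a continuous-trace algebra is locally constant. So $e'\otimes e$, and with it $e$, has rank one at all points of a compact neighbourhood $Y$ of $b_0$. Then $e$ is full in $E|_Y$, and $eE|_Ye=C(Y)e\cong C(Y)$.
\end{proof}

\begin{thm}\label{ThmClassification}
Let $A_1,A_2$ be toroidal $G$-systems over $X$ of types $(\Lambda_1,\tau_1)$ and $(\Lambda_2,\tau_2)$, and let $b\in X$. Then $A_1\sim A_2$ near $b$ if and only if $\Lambda_1=\Lambda_2$ and $\tau_1\simeq\tau_2$ near $b$. If $X$ is a point, the lattice alone is a complete invariant.
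\end{thm}

\begin{proof}
Necessity is Corollary \ref{CorInvariant}. For the converse, shrink $X$ so that the conditions hold over $X$. Proposition \ref{PropSplitting} gives
$$A_1\sim E\otimes_XA_2,\qquad A_2\sim E'\otimes_XA_1.$$
Hence $A_2\sim C\otimes_XA_2$ for $C:=E'\otimes_XE$. Say $A_2\sim\sW A_0$; the mirror case is the same. Applying $\sW^{-1}$ we obtain
$$C(X\times G/N)\sim C\otimes C(G/N).$$
So $C\otimes C(G/N)$ has continuous trace, and so does its quotient $C$. The equivalence also gives an equivariant homeomorphism $\widehat C\times G/N\cong X\times G/N$ over $X$. Passing to orbit spaces, we see that $\widehat C\to X$ is a homeomorphism. By Lemma \ref{LemInvertible}, $E\sim C(X)$ near $b$, and therefore $A_1\sim A_2$ near $b$.

If $X$ is a point and $\Lambda_1=\Lambda_2$, then $\tau_1\tau_2^{-1}$ is symmetric by (\ref{EqCommutator}). It is a coboundary because $\UU$ is divisible.
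\end{proof}

We will use the theorem in the following form.

\begin{cor}\label{CorTest}
Let $A$ be a toroidal $G$-system of type $(\Lambda,\tau)$. Let $\eta,\hat\eta$ be continuous cocycles on $G,\hG$, and put $k=h_\eta$, $\hat k=h_{\hat\eta}$ and
$$\iota(n):=(n+\hat kkn,\ kn),\qquad\hat\iota(m):=(\hat km,\ m)\qquad(n\in N,\ m\in N^\perp).$$
Then $\sD A\sim\hat A(\eta,\hat\eta)$ near $b$ if and only if the following hold near $b$:
\begin{enumerate}
\item[(i)] $\Lambda=\sU(\hat k)\sL(k)\Lambda_0$,
\item[(ii)] $\hat\eta\simeq\hat\iota^*\tau$ on $N^\perp$,
\item[(iii)] $\eta\simeq k^*\hat\eta\cdot\iota^*\tau^{-1}$ on $N$.
\end{enumerate}
If (i) holds, then in each of (ii) and (iii) the two sides differ by a symmetric cocycle.
\end{cor}
\begin{proof}
By Takai duality we have to compare $A$ with $\sD\hat A(\eta,\hat\eta)$, whose type $(\Lambda',\tau')$ is (\ref{EqTypeDualModel}). Condition (i) says $\Lambda=\Lambda'$. If it holds, then $\Lambda=\iota(N)\oplus\hat\iota(N^\perp)$, and $\tau'\tau^{-1}$ is symmetric by (\ref{EqCommutator}). A symmetric cocycle on $N\times N^\perp$ describes an abelian extension by $C(X,\UU)$. Such an extension splits if and only if it splits over both factors. Finally, (\ref{EqTypeDualModel}) gives $\hat\iota^*\tau'=\hat\eta$ and $\iota^*\tau'=k^*\hat\eta\cdot\eta^{-1}$.
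\end{proof}

\section{Non-Commutative C*-Dynamical T-Duality}\label{SecDuality}

\subsection{Diagonal Pairs and NC Pairs}
For cocycles $\omega$ on $G$ and $\hat\omega$ on $\hG$, let $\hat\omega\wedge\omega$ be the cocycle
$$\big((\chi,g),(\chi',g')\big)\mapsto\hat\omega(\chi,\chi')\,\lk g,\chi'\rk\,\omega(g,g')$$
on $\hG\times G$. Parts (2) and (3) of the next definition are \cite[Definitions 3.9, 4.4 and 4.6]{ES}. Part (1) is the same notion with transversality left out.

\begin{defi}
Let $A$ be a separable stable $C_0(B)$-algebra with a $C_0(B)$-linear action $\alpha$ of $G$.
\begin{enumerate}
\item $(A,\alpha)$ is a \emph{diagonal pair} if $B$ is covered by open sets $U$ for which there are cocycles $\omega\in Z^2(G,C(\overline U,\UU))$ and $\hat\omega\in Z^2(\hG,C(\overline U,\UU))$ with the following properties. The algebra $A|_{\overline U}$ is $C_0(\overline U)$-linearly Morita equivalent to $C_0(\overline U)\rtimes_{\hat\omega}N^\perp$, and
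$$(A\rtimes_\alpha G)|_{\overline U}\sim C_0(\overline U)\rtimes_{\hat\omega\wedge\omega}(N^\perp\times G)$$
for the dual actions of $\hG$.
\item It is an \emph{NC pair} if the cocycles can be chosen \emph{transverse}: at every point, $1+h_{\hat\omega}h_\omega$ is an automorphism of $G$ which maps $N$ onto $N$.
\item It is a \emph{polarisable} NC pair if, in addition, they can be chosen so that $\hat\omega\wedge\omega\simeq\varphi^*(1\wedge1)$, where $\varphi$ and $\varphi^{-1}$ are families of automorphisms of $\hG\times G$.
\end{enumerate}
The mirror notions are called \emph{diagonal dual pairs} and \emph{NC dual pairs}.
\end{defi}

By Lemma \ref{LemCocycles}(1) we may take $X=\overline U$ compact and the cocycles continuous. In the multiplier algebra of $\sD A(\hat\omega,\omega)$, the unitaries $(V^\omega_g)^*i(g)$ commute with $\K$, and the products $w_m(V^\omega_g)^*i(g)$ multiply according to $\hat\omega\wedge\omega$. This gives an equivariant isomorphism
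$$\sD A(\hat\omega,\omega)\cong\K\otimes\big(C(X)\rtimes_{\hat\omega\wedge\omega}(N^\perp\times G)\big);$$
see \cite[Lemma 3.2 and Remark 4.5]{ES}. By Takai duality, the two properties in (1) therefore amount to
\begin{equation}\label{EqChart}
A|_X\sim A(\hat\omega,\omega).
\end{equation}
From now on a \emph{chart} $(X,\hat\omega,\omega)$ consists of a compact set $X\subset B$ and continuous cocycles satisfying (\ref{EqChart}). An \emph{atlas} is a set of charts whose interiors cover $B$.

As in \cite{ES}, all these classes are regarded as full subcategories of the 2-category of C$^*$-dynamical systems over spaces, on which the crossed product is a duality. Crossed products of stable algebras are stable, since stability means that there is a non-degenerate homomorphism $\K(\ell^2)\to\M(A)$. So, to show that the duality restricts to one of our classes, it suffices to construct charts for the duals.

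\subsection{Duality for NC Pairs}

\begin{thm}\label{ThmNCPairs}
For all $G$ and $N$, the crossed product restricts to a duality
$$\text{NC Pairs}\ \stackrel{\sim}{\longrightarrow}\ \text{NC Dual Pairs}.$$
More precisely, let $(X,\hat\omega,\omega)$ be a transverse chart of $(A,\alpha)$. Put $h=h_\omega$, $\hat h=h_{\hat\omega}$, $\hat\phi=1+h\hat h$ and
\begin{equation}\label{EqDualCocycles}
\eta(x,y):=\omega(x,y)\,\hat\omega(hy,hx),\qquad
\hat\eta:=(\hat\phi^{-1})^*\big(\hat\omega\cdot\hat h^*\omega^{-1}\big).
\end{equation}
Then $\eta$ and $\hat\eta$ are transverse continuous cocycles, and $\sD(A|_X)\sim\hat A(\eta,\hat\eta)$ near every point of $X$.
\end{thm}

\begin{proof}
We check the conditions of Corollary \ref{CorTest} for the type (\ref{EqTypeModel}). Put $\phi=1+\hat hh$, and note that $h\phi=\hat\phi h$.

\smallskip\noindent{\bf Step 1: The cocycles.}
At each point, $\hat\phi$ is the Pontryagin dual of $\phi$. So it is an automorphism of $\hG$ which maps $N^\perp$ onto itself. By Lemma \ref{LemInverse}, $\hat\phi^{-1}$ is a family. Hence $\eta$ and $\hat\eta$ are continuous cocycles.

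As $h$ is alternating, we have
\begin{equation}\label{EqTriple}
\lk h\hat hhx,y\rk=\lk\hat hhx,hy\rk^{-1}=\hat\omega(hy,hx)\,\hat\omega(hx,hy)^{-1}.
\end{equation}
So the commutator of $\eta$ at $(x,y)$ is $\lk h\phi x,y\rk$. The commutator of $\hat\omega\cdot\hat h^*\omega^{-1}$ at $(\chi,\psi)$ is $\lk\hat h\chi,\psi\rk\lk\hat h\chi,h\hat h\psi\rk=\lk\hat h\chi,\hat\phi\psi\rk$. Therefore
$$k:=h_\eta=h\phi=\hat\phi h,\qquad\hat k:=h_{\hat\eta}=\hat h\hat\phi^{-1}.$$
In particular $1+\hat kk=\phi$, so $\eta$ and $\hat\eta$ are transverse.

\smallskip\noindent{\bf Step 2: Condition (i).}
We have
$$
\sL(h)\sU(\hat h)=\begin{pmatrix}1&\hat h\\h&\hat\phi\end{pmatrix}
=\begin{pmatrix}\phi&\hat k\\k&1\end{pmatrix}\begin{pmatrix}\phi^{-1}&0\\0&\hat\phi\end{pmatrix}
=\sU(\hat k)\sL(k)\begin{pmatrix}\phi^{-1}&0\\0&\hat\phi\end{pmatrix}.
$$
By transversality, the diagonal matrix maps $\Lambda_0$ onto itself.

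\smallskip\noindent{\bf Step 3: Condition (ii).}
For $(g,\chi)=\hat\iota(m)$ we have $g=\hat h\hat\phi^{-1}m$ and $\chi-hg=\hat\phi^{-1}m$. So (\ref{EqTypeModel}) gives $\hat\iota^*\tau=\hat\eta$ on $N^\perp$.

\smallskip\noindent{\bf Step 4: Condition (iii).}
Since $\iota(n)=(\phi n,h\phi n)$, formula (\ref{EqTypeModel}) gives $\iota^*\tau^{-1}=\phi^*\omega$. Put $a=\hat hh$, so that $\phi=1+a$. From $\hat\phi^{-1}k=h$ we get
$$k^*\hat\eta=h^*\hat\omega\cdot a^*\omega^{-1}.$$
In the central extension defined by $\omega$, write $[x][y]=\omega(x,y)[x+y]$. The elements $\sigma(x):=[x][ax]=\omega(x,ax)[\phi x]$ satisfy
$$\sigma(x)\sigma(y)=\lk hax,y\rk\,\omega(x,y)\,\omega(ax,ay)\,\sigma(x+y).$$
The cocycle in this formula thus differs from $\phi^*\omega$ by the coboundary of the continuous cochain $x\mapsto\omega(x,ax)$. Consequently $k^*\hat\eta\cdot\phi^*\omega$ is cohomologous to
$$(x,y)\mapsto\omega(x,y)\,\hat\omega(hx,hy)\,\lk h\hat hhx,y\rk,$$
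which equals $\eta$ by (\ref{EqTriple}).

\smallskip
So the dual of an NC pair is an NC dual pair. The mirror version and Takai duality complete the proof.
\end{proof}

\begin{rem}\label{RemFormula}
The cocycle $\hat\eta$ is the one found in \cite[Theorem 4.8]{ES}. In the place of $\eta$, that theorem has $\omega\cdot h^*\hat\omega^{-1}$. The quotient of the two is $h^*(\hat\omega\,\hat\omega^{\rm op})$, where $\hat\omega^{\rm op}(\chi,\psi):=\hat\omega(\psi,\chi)$. For a bicharacter $\beta$, the product $\beta\beta^{\rm op}$ is the coboundary of $\chi\mapsto\beta(\chi,\chi)^{-1}$. In a polarisable chart both cocycles may be taken to be families of bicharacters, namely the restrictions of $\varphi^*(1\wedge1)$ to the two factors. So the formulas agree in that case. In general they do not; see section \ref{SecNonPolarisable}.
\end{rem}

\subsection{The Exact Range of the Duality}
Of the three conditions in Corollary \ref{CorTest}, only the first is an obstruction to the existence of a dual chart.

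\begin{defi}
A chart $(X,\hat\omega,\omega)$ is \emph{weakly transverse} if near every point of $X$ there are alternating families $k:G\to\hG$ and $\hat k:\hG\to G$ such that
\begin{equation}\label{EqWeak}
\sL(h_\omega)\,\sU(h_{\hat\omega})\,\Lambda_0=\sU(\hat k)\,\sL(k)\,\Lambda_0 .
\end{equation}
A diagonal pair is \emph{weakly transverse} if it has an atlas of such charts.
\end{defi}

By Step 2 above, transverse charts are weakly transverse.

\begin{thm}\label{ThmExactRange}
For a diagonal pair $(A,\alpha)$ the following are equivalent:
\begin{enumerate}
\item $(A\rtimes_\alpha G,\hat\alpha)$ is a diagonal dual pair.
\item Every chart of $(A,\alpha)$ is weakly transverse.
\item $(A,\alpha)$ is weakly transverse.
\end{enumerate}
In this case every solution $(k,\hat k)$ of (\ref{EqWeak}) is locally the pair of commutator maps of a chart of the dual. The crossed product restricts to a duality between weakly transverse pairs and weakly transverse dual pairs, and it maps no larger class of diagonal pairs into the diagonal dual pairs.
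\end{thm}

\begin{proof}
Assume (1), and let $(X,\hat\omega,\omega)$ be a chart. Near any point of $X$ we have $\sD A(\hat\omega,\omega)\sim\hat A(\eta,\hat\eta)$ for some continuous cocycles $\eta,\hat\eta$. Condition (i) of Corollary \ref{CorTest} is then (\ref{EqWeak}). This proves (2), and (2) clearly implies (3).

Assume (3), and let $(k,\hat k)$ solve (\ref{EqWeak}) near $b$. By Lemma \ref{LemCocycles}(2) there are continuous cocycles $\eta,\hat\eta$ with $h_\eta=k$ and $h_{\hat\eta}=\hat k$. They satisfy condition (i) of Corollary \ref{CorTest}, so the two sides of (ii) differ by a symmetric cocycle on $N^\perp$. By the mirror version of Lemma \ref{LemCocycles}(3), we can achieve (ii) near $b$ by multiplying $\hat\eta$ with a continuous symmetric cocycle on $\hG$. This does not change $\hat k$.

With the new $\hat\eta$, the two sides of (iii) differ by a symmetric cocycle on $N$. In the same way we achieve (iii) near $b$ by multiplying $\eta$ with a continuous symmetric cocycle on $G$. This affects neither (i) nor (ii). Hence $\sD A\sim\hat A(\eta,\hat\eta)$ near $b$, which proves (1) and the claim about $(k,\hat k)$.

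Finally, the dual of a weakly transverse pair is a diagonal dual pair whose own dual is diagonal, by Takai duality. By the mirror version of (1)$\Rightarrow$(3) it is weakly transverse. The maximality statement is (1)$\Rightarrow$(3) itself.
\end{proof}

\section{Examples: Real and Adelic Tori}\label{SecExamples}

\subsection{A Matrix Criterion}
Let $(R,\cO)$ be $(\R,\Z)$ or $(\bA,\Q)$, and let $G=R^n$ and $N=\cO^n$. The standard character of $R$, applied to $x^ty$, identifies $\hG$ with $R^n$ and $N^\perp$ with $\cO^n$. Alternating families are then continuous maps from $X$ to the skew-symmetric matrices over $R$. The maps $\sL(h)$ and $\sU(\hat h)$ preserve the quadratic form $(x,y)\mapsto x^ty$ on $R^{2n}$.

\begin{prop}\label{PropMatrix}
A chart with commutator matrices $h=h_\omega$ and $\hat h=h_{\hat\omega}$ is weakly transverse if and only if near every point
\begin{equation}\label{EqMatrix}
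hP+(1+h\hat h)Q=1
\end{equation}
holds with constant matrices $P,Q\in M_n(\cO)$ such that $P^tQ$ is skew-symmetric and $\binom PQ$ has a left inverse over $\cO$.
\end{prop}

\begin{proof}
If (\ref{EqWeak}) holds, then $S:=\sU(-\hat h)\sL(-h)\sU(\hat k)\sL(k)$ is a continuous map into the discrete group $\GL_{2n}(\cO)$. So it is locally constant. It preserves the quadratic form, hence its last $n$ columns $\binom PQ$ have the two stated properties. The second row of
\begin{equation}\label{EqColumn}
\sL(h)\sU(\hat h)\binom PQ=\binom{\hat k}{1}
\end{equation}
is (\ref{EqMatrix}).

Conversely, let $P,Q$ be given. Choose $P',Q'\in M_n(\cO)$ with $(Q')^tP+(P')^tQ=1$. Replacing them by $P'-PC$ and $Q'-QC$, where $C=(P')^tQ'$, keeps this equation and makes $(P')^tQ'$ skew-symmetric. Then
$$S:=\begin{pmatrix}P'&P\\Q'&Q\end{pmatrix}$$
preserves the quadratic form, so it has determinant $\pm1$ and $S\Lambda_0=\Lambda_0$. By (\ref{EqMatrix}), equation (\ref{EqColumn}) holds with $\hat k:=P+\hat hQ$. This matrix is skew-symmetric because the form vanishes on the range of (\ref{EqColumn}). The map $\sU(-\hat k)\sL(h)\sU(\hat h)S$ preserves the form and fixes $0\times R^n$ pointwise. Hence it equals $\sL(k)$ for a skew-symmetric $k$. This is (\ref{EqWeak}).
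\end{proof}

The proof gives the commutator matrices of the dual:
\begin{equation}\label{EqDualMatrices}
\hat k=P+\hat hQ,\qquad k=hP'+(1+h\hat h)Q'.
\end{equation}
For $R=\R$ the lattices are free abelian, so symmetric cocycles on them are coboundaries. By Corollary \ref{CorTest}, any continuous cocycles with the commutators (\ref{EqDualMatrices}) then give local charts of the dual.

\begin{exa}
Let $G=\R^n$ with $n$ even, let $J$ be the standard symplectic matrix, and let $h=J$. For arbitrary $\hat h$, equation (\ref{EqMatrix}) is solved by $P=-J$ and $Q=0$. With $P'=0$ and $Q'=-J$ we get $\hat k=-J$ and $k=J\hat hJ^t-J$. The matrices $k$ and $\hat h$ define isomorphic non-commutative tori. So every stabilised non-commutative torus of even dimension carries an action $\mu\otimes\inf$ whose dual is a system of the same kind on the same torus.
\end{exa}

\subsection{The NC-Torus in Dimension 2}
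Let $G=\R^2$, $N=\Z^2$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Write $h=\theta J$ and $\hat h=\hat\theta J$. Thus $\hat\theta$ is the parameter of the torus, $\theta$ is the Mackey obstruction, and $1+h\hat h$ is the scalar $1-\theta\hat\theta$.

\begin{cor}\label{CorDimTwo}
A diagonal pair for $\Z^2\subset\R^2$ has a diagonal dual if and only if its charts locally satisfy
\begin{equation}\label{EqDimTwo}
p\,\theta+q\,(1-\theta\hat\theta)=1
\end{equation}
with constant coprime integers $p,q$. If $aq+cp=1$ with $a,c\in\Z$, then the dual has torus parameter $a\theta-c(1-\theta\hat\theta)$ and Mackey obstruction $q\hat\theta-p$.
\end{cor}
\begin{proof}
Given $p$ and $q$, take $P=-pJ$, $Q=q$, $P'=a$ and $Q'=-cJ$ in (\ref{EqMatrix}) and (\ref{EqDualMatrices}).

Conversely, let $P,Q$ be as in Proposition \ref{PropMatrix}, and let $0\ne x\in\R^2$. The vectors $Px$ and $Qx$ are orthogonal, so $JPx$ and $Qx$ are linearly dependent. By (\ref{EqMatrix}) their span contains $x$. Hence every $x$ is an eigenvector of $JP$ and of $Q$, and these matrices are integer scalars $p$ and $q$. They are coprime because $\binom PQ$ has a left inverse over $\Z$.
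\end{proof}

For $p=0$ we recover the transverse locus $\theta\hat\theta\in\{0,2\}$ and the duals computed in \cite[Section 3.4]{ES}.

\begin{exa}\mbox{}
\begin{enumerate}
\item \emph{Weak transversality is strictly weaker than transversality, also up to Morita equivalence.} Over a point let $\theta=1$ and let $\hat\theta$ be irrational. Then (\ref{EqDimTwo}) holds with $(p,q)=(1,0)$. The lattice is
$$\Lambda=\{(g,\ m+Jg):g=n+\hat\theta Jm,\ \ n,m\in\Z^2\}.$$
Any other chart $(\hat\theta',\theta')$ of this system has the same lattice. So $(n,\theta'Jn)\in\Lambda$ for all $n\in\Z^2$, and the irrationality of $\hat\theta$ forces $\theta'=1$. Applying $\sL(-J)$ gives $\hat\theta'\in\hat\theta+\Z$. Thus $\theta'\hat\theta'$ is irrational, and no chart is transverse.

\item \emph{Some condition is needed.} If $1,\theta,\theta\hat\theta$ are linearly independent over $\Q$, then (\ref{EqDimTwo}) has no solution, and the dual is not diagonal.

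\item \emph{The condition cannot be tested fibre by fibre.} Let $B$ be the union of the lines $\hat\theta=0$ and $\theta=1$ in the $(\theta,\hat\theta)$-plane, with the tautological cocycles. Every fibre has a diagonal dual. On an interval of the first line, only $(p,q)=(0,1)$ solves (\ref{EqDimTwo}), and this fails on the second line for $\hat\theta\neq0$. So the dual has no chart around the point $(1,0)$.
\end{enumerate}
\end{exa}

\subsection{Non-Polarisable NC Pairs}\label{SecNonPolarisable}
Let $G=\bA^2$ and $N=\Q^2$, and let $X$ be the one-point compactification of $\mathbb N\times\UU$. Write $\overline\Z=\prod_p\Z_p$ for the character group of $\Q/\Z$, and fix $a\in\overline\Z\setminus\Z$. For $j\in\mathbb N$ define $\ell_j:\Q/\Z\to[0,1)$ by $\exp(2\pi i\,\ell_j(x))=\lk j!\,a,x\rk$. Put
$$
\epsilon_{(j,z)}(x,y):=z^{\ell_j(x)+\ell_j(y)-\ell_j(x+y)},\qquad\epsilon_\infty:=1 .
$$
The exponent is an integer, and for fixed $x,y$ it vanishes for large $j$. So $\epsilon$ is a symmetric cocycle over $X$ on the discrete group $\Q/\Z=\bA/(\R\times\overline\Z)$. We pull it back to $\bA^2$ along the first coordinate.

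\begin{lem}\label{LemEpsilon}
The restriction of $\epsilon^2$ to $\Q^2$ is not a coboundary near $\infty$.
\end{lem}
\begin{proof}
Otherwise $\epsilon^2=\partial f$ on $\Q\times0$ over the $j$-th circle, for some $j$. Let $\nu(x)\in\Z$ be the winding number of $f(x)$. Then $2\ell_j-\nu:\Q\to\R$ is additive, so it is multiplication by the integer $r=-\nu(1)$. Exponentiating gives $2\,j!\,a=r$ in $\overline\Z$. This is impossible because $\overline\Z/\Z$ is torsion-free.
\end{proof}

\begin{prop}
Let $\omega$ and $\hat\beta$ be constant transverse bicharacters on $\bA^2$, and put $\hat\omega:=\epsilon\hat\beta$. Then $A(\hat\omega,\omega)$ is an NC pair over $X$ which is not polarisable.
\end{prop}
\begin{proof}
The chart is transverse because $\epsilon$ is symmetric. Suppose that the pair is polarisable. By Remark \ref{RemFormula} it has a chart near $\infty$ which consists of families of bicharacters. By (\ref{EqTypeModel}) and Corollary \ref{CorInvariant}, the cocycle $\tau$ of $A(\hat\omega,\omega)$ is then cohomologous to a family of bicharacters near $\infty$. So $\tau\tau^{\rm op}$ is a coboundary there. The pullback of $\tau$ along $m\mapsto\sL(h)\sU(\hat h)(0,m)$ is $\epsilon$ times the bicharacter $\hat\beta\cdot\hat h^*\omega^{-1}$. Hence $\epsilon^2$ is a coboundary on $\Q^2$ near $\infty$, contrary to Lemma \ref{LemEpsilon}.
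\end{proof}

For instance, take $h_\omega=\theta J$ and $h_{\hat\beta}=2\theta^{-1}J$ with an idele $\theta\notin\Q$. Then the twisted group algebras on both sides of the duality are non-commutative.

Now take $h_\omega=J$ and $\hat\beta=1$ instead. The cocycle $\eta$ of (\ref{EqDualCocycles}) differs from $\omega\cdot h^*\hat\omega^{-1}$ by $J^*\epsilon^2$. By Lemma \ref{LemEpsilon} and Corollary \ref{CorTest}(iii), the cocycles $\omega\cdot h^*\hat\omega^{-1}$ and $\hat\eta$ do not form a chart of the dual near $\infty$. So the change of formula described in Remark \ref{RemFormula} is necessary.

\subsection{Changing the Lattice}
One might hope to dispense with weak transversality by describing the dual with a different lattice. In general this fails, even over a point.

\begin{prop}
For $\Q^2\subset\bA^2$ there is a diagonal pair over a point whose dual is not Morita equivalent to $(\K\otimes(\C\rtimes_\eta N'),\hat\mu\otimes\inf)$ for any lattice $N'\subset\bA^2$, any cocycle $\eta$ on $N'$ and any action $\hat\mu$ on $\K$.
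\end{prop}

\begin{proof}
Enumerate the rational binary quadratic forms as $f_1,f_2,\dots$. The discriminant of each is a square in $\Q_p$ for infinitely many primes $p$. So there are distinct primes $p_j$ and zeros $(x_j,y_j)\in\Z_{p_j}^2$ of $f_j$ such that $x_j$ or $y_j$ is a unit. Choose $t_j\in\{0,1\}$ such that $d_j:=y_j+t_jx_j$ is a unit. Let $\theta,\hat\theta\in\bA$ have the components $x_j/d_j$ and $t_j$ at $p_j$, and $0$ at all other places. Then $\phi:=1-\theta\hat\theta$ has the component $y_j/d_j$ at $p_j$. Hence the adele $f_j(\theta,\phi)$ vanishes at $p_j$.

Consider the system with $h=\theta J$ and $\hat h=\hat\theta J$. By (\ref{EqTypeModel}), the projection of its lattice to $\hG$ is $\Gamma^2$, where $\Gamma:=\Q\theta+\Q\phi$. Suppose that the dual has the stated form, and put $M:=(N')^\perp$. For $m\in M$ choose a unitary $v$ with $\hat\mu_m=\Ad v$. As $\hG$ is abelian, $v$ is an eigenvector of $\hat\mu$. So $v\otimes1$ implements $(m,g)$ for some $g\in G$. The marking of the dual is full, and therefore $M\subset\Gamma^2$.

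The discrete group $M\cap(\R\times\overline\Z)^2$ embeds as a discrete subgroup of $\R^2$, and it contains a non-zero integer multiple of every non-zero element of $M$. So $M\subset\Q z_1+\Q z_2$ for some $z_1,z_2\in\Gamma^2$. Now $\det(z_1,z_2)=f_j(\theta,\phi)$ for some $j$, so the image of $M$ in $\Q_{p_j}^2$ lies in a line. Then $\bA^2/M$ has the non-compact quotient $\Q_{p_j}$. This contradicts the fact that $M$ is a lattice.
\end{proof}

\appendix

\section{Proof of Lemma \ref{LemCocycles}}\label{AppCocycles}

By the structure theorem for locally compact abelian groups, $G=\R^d\times G_0$, where $G_0$ has a compact open subgroup $K_0$.

\smallskip\noindent{\bf Part (1).}
Let $V=V^\omega$. For fixed $g$, the map $y\mapsto V_g(y)$ is strongly continuous on $X$ by dominated convergence. The map $(y,g)\mapsto\Ad V_g(y)$ from $X\times G$ to the projective unitary group is continuous. Let $L\to X\times G$ be the principal $\UU$-bundle of its unitary lifts.

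The subgroup $K:=\{x\in K_0:h_{\omega_b}(x)|_{K_0}=1\}$ is open in $K_0$, because $\widehat{K_0}$ is discrete. The restriction of $L$ to $\{b\}\times K$ is a compact abelian extension of $K$ by $\UU$. It splits, since the identity character of $\UU$ extends. A section over this compact set extends to a neighbourhood. So $L$ has a continuous section $W''$ over $Y\times K$ for some compact neighbourhood $Y$ of $b$. By homotopy invariance it also has a continuous section $W'$ over $Y\times\R^d$.

Let $r$ run through a set of representatives of the discrete group $G_0/K$. Then
$$W(y,v+r+x):=W'(y,v)\,V_r(y)\,W''(y,x)\qquad(v\in\R^d,\ x\in K)$$
is a continuous section over $Y\times G$. We may normalise it so that $W(y,0)=1$. Write $W(y,g)=c(y,g)V_g(y)$. The function $c$ is continuous in $y$ and Borel in $g$, so it defines a Borel map $G\to C(Y,\UU)$. By (\ref{EqV}), $W$ multiplies according to $\partial c\cdot\omega^{-1}$. Hence $\omega\cdot(\partial c)^{-1}$ is continuous.

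\smallskip\noindent{\bf Part (2).}
Let $h$ be an alternating family. Put $M:=C(X,\UU)$ and $c(x,y):=\lk hx,y\rk\in M$. As $X$ is compact and $\widehat{K_0}$ is discrete, the subgroup
$$K:=\{x\in K_0:c(x,K_0)=1\}$$
is open in $K_0$. By the universal coefficient theorem, the abstract group $G_0$ has a central extension by $M$ with commutator map $c$. This extension is abelian over $K$. Since $\Ext(G_0,M)\to\Ext(K,M)$ is surjective, we may modify it by an abelian extension so that it has a splitting $s$ over $K$.

Choose lifts $s(r)$ of representatives $r$ of $G_0/K$, with $0$ representing $K$, and put $s(r+x):=s(r)s(x)$ for $x\in K$. The cocycle $\omega_0$ of this section satisfies
$$\omega_0(r+x,r'+x')=c(x,r')\,\omega_0(r,r'),$$
so it is continuous. For $v,v'\in\R^d$ and $g,g'\in G_0$ put
$$\omega(v+g,v'+g'):=c(v/2,v')\,c(v,g')\,\omega_0(g,g').$$
This is a continuous cocycle on $G$ with $h_\omega=h$.

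\smallskip\noindent{\bf Part (3).}
Let $G_1$ be the open subgroup generated by a compact neighbourhood of $0$ which maps onto $G/N$. Then $N_1:=N\cap G_1$ is a lattice in a compactly generated group, so it is finitely generated. Moreover $N/N_1=G/G_1$.

A symmetric cocycle on $N$ defines an abelian extension of $N$ by $C(X,\UU)$. The group $N_1$ is a finite sum of cyclic groups, and a function in $C(X,\UU)$ has roots of all orders near $b$. So near $b$ the extension splits over $N_1$. Dividing by the image of a splitting, we see that it is the pullback of an abelian extension of $N/N_1$. The latter is given by a symmetric cocycle on the discrete group $G/G_1$. Its inflation to $G$ has the required properties.\qed

\end{document}
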